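\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\title{Kernel of the variation operator\\ for arbitrary handlebodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{dfn}{Definition}

\def\Z{\mathbb Z}
\def\A{\mathcal A}
\def\In{\mathcal I}
\def\Db{\mathcal D}
\def\vf{\varphi}
\def\Var{{\rm Var}}
\def\Hom{{\rm Hom}}
\def\lra{\longrightarrow}
\def\bS{\mathbf S}
\def\bR{\mathbf R}
\def\bT{\mathbf T}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}
\maketitle
\parskip=2mm

\begin{abstract}
Let $F$ be a $2n$-disk with $n$-handles attached, $n\geq 3$. For parallelizable $F$, Kauffman and Krylov placed the group of isotopy classes of diffeomorphisms that fix $\partial F$ and have trivial variation in a short exact sequence between $\Theta_{2n+1}$ and $H_n(F;S\pi_nSO(n))$. We remove the parallelizability hypothesis in every dimension. The sequence persists except in two infinite families and for $n=4,8,9$, and in these cases we compute both of its ends. We also find the group law for all parallelizable $F$, and for all $F$ outside finitely many dimensions. The results are applied to the periodicity of branched cyclic covers of open books.
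\end{abstract}

\section{Introduction and the Results}

Let $\vf$ be a diffeomorphism of a compact oriented manifold $F$ which is the identity on $\partial F$. Filling in the boundary of its mapping torus with $\partial F\times D^2$ gives a closed manifold $M(\vf)$, the open book with page $F$ and monodromy $\vf$. The $k$-fold cyclic cover of $M(\vf)$ branched along $\partial F$ is $M_k=M(\vf^k)$. Our pages will be the handlebodies
$$
F=D^{2n}\cup\bigsqcup_{i=1}^{\mu}(D^n\times D^n),\qquad n\geq 3,\quad \mu\geq 1,
$$
among which are the Milnor fibres of isolated hypersurface singularities. The homology of $M(\vf)$ is governed by the variation
$$
\Var(\vf):H_n(F,\partial F)\lra H_n(F),\qquad [z]\longmapsto[\vf(z)-z].
$$
Durfee and Kauffman \cite{DK}, and more generally Stevens \cite{Stev}, found periodicity in the sequence $M_k$ when $\Var(\vf^d)=0$ and $M_1$ bounds a parallelizable manifold. Kauffman and Krylov traced it to the structure of the group $K(F)$ of isotopy classes, relative to $\partial F$, of diffeomorphisms with trivial variation. Let $G=S\pi_nSO(n)$ be the image of $\pi_nSO(n)$ in $\pi_nSO(n+1)$. Diffeomorphisms supported in a disk give a homomorphism $\iota$ from the group $\Theta_{2n+1}$ of homotopy spheres to the centre of $K(F)$.

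{\bf Theorem I} (\cite{KK}, Theorem 3). {\it If $F$ is parallelizable, there is an exact sequence}
$$
0\lra\Theta_{2n+1}\stackrel{\iota}{\lra}K(F)\stackrel{\chi}{\lra}\Hom(H_n(F,\partial F),G)\lra 0 .
$$

The hypothesis comes from Kreck's theorem on closed almost parallelizable manifolds \cite{Kreck}, which is applied to the double of $F$. Kreck's extensions for connected sums of copies of $S^n\times S^n$ were later studied by Galatius and Randal-Williams \cite{GRW}, and determined for odd $n$ by Krannich \cite{Kran}. Keating and Randal-Williams \cite{KRW} found the order of the Dehn twist of $T^*S^n$. Among non-parallelizable manifolds, Su and Wang \cite{SW} treated the closed ones that are like projective planes.

We prove the counterpart of Theorem I for every handlebody. Put $H=H_n(F)$, let $\lambda$ be the intersection form, and let $\alpha(x)\in\pi_{n-1}SO(n)$ be the normal bundle of an embedded sphere representing $x\in H$. These data classify $F$ \cite{W1}. The stable class of $\alpha$ is a homomorphism $\beta:H\to\pi_{n-1}SO$. Its target is $\Z$ if $4\mid n$, is $\Z_2$ if $n\equiv1,2\pmod 8$, and is zero otherwise. Let $b$ be a generator of the image of $\beta$, so that $F$ is parallelizable exactly when $b=0$.

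Write $\Sigma_K$ for the Kervaire sphere. For $n=4,8$ let $\Sigma_\eta\in\Theta_{2n+1}$ be the composite of the generator of $\Theta_{2n}=\pi_{2n}(PL/O)\cong\Z_2$ with the Hopf map $\eta$. Finally put $\In(F)=\ker\iota$ and $Q(F)={\rm coker}\,\iota$.

\noindent{\bf Theorem 1.} {\it Let $F$ be any handlebody, $n\geq3$. In the central extension
$$
0\lra\Theta_{2n+1}/\In(F)\lra K(F)\lra Q(F)\lra 0
$$
we have $\In(F)=0$ and $Q(F)\cong\Hom(H_n(F,\partial F),G)$, except in the following cases, where the groups are as listed.}
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline $n$ & $b$ & $\In(F)$ & $Q(F)$\\ \hline
$8s,\ s\geq2$ & odd & $0$ & $\Z_2^{\mu+1}$\\
$8s+1,\ s\geq2$ & $1$ & $0$ & $\Z_2$\\ \hline
$4$ or $8$ & odd & $\la\Sigma_K,\Sigma_\eta\ra\cong\Z_2^2$ & $\Z_2^{\mu}$\\
$4$ & $2$ mod $4$ & $\la\Sigma_\eta\ra\cong\Z_2$ & $\Z_2^{\mu-1}$\\
$8$ & $2$ mod $4$ & $\la\Sigma_\eta\ra\cong\Z_2$ & $\Z_2^{2\mu-1}$\\
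$9$ & $1$ & $\Z_2$, a complement to $bP_{20}$ & $0$\\ \hline
\end{tabular}
\end{center}

In every row, once $\mu\geq2$, the group $K(F)$ is strictly smaller than Theorem I would predict. For example, $K(F)\cong bP_{20}$ for every non-parallelizable handlebody of dimension $18$, whatever the number of handles.

Theorem I does not identify the extension, and our second result does. Let $c:G\times G\to\Theta_{2n+1}$ be Milnor's bilinear pairing. Up to sign, $c(\gamma,\gamma')$ is the boundary of the plumbing of the two disk bundles over $S^{n+1}$ classified by $\gamma$ and $\gamma'$. Fix a basis $e_1,\dots,e_\mu$ of $H$ with $\beta(e_1)=b$ and $\beta(e_i)=0$ for $i>1$. An element $u\in Q(F)$ then has coordinates $u_i\in G$. In the first two rows of the table they lie in a quotient of $G$ on which $c$ is still defined.

\noindent{\bf Theorem 2.} {\it Suppose that $F$ is parallelizable, or that $n$ does not belong to ${\mathcal N}=\{10\}\cup\{4,8,12,\dots,128\}$. Then $K(F)$ is isomorphic, as an extension, to the set $(\Theta_{2n+1}/\In(F))\times Q(F)$ with the product
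$$
(\Sigma,u)(\Sigma',u')=(\Sigma+\Sigma'+\kappa(u,u'),\,u+u'),
$$
where}
$$
\kappa(u,u')=\sum_{i<j}\lambda(e_i,e_j)\,c(u_i,u'_j)+\sum_i\tfrac12\lambda(e_i,e_i)\,c(u_i,u'_i).
$$

\noindent\underline{Remark}: Theorem 1 excludes no dimension, but we do not determine the group law when $F$ is not parallelizable and $n\in\mathcal N$. For parallelizable $F$ and odd $n$, Theorem 2 can also be deduced from \cite{Kran}. For large $n$, the weaker statement $\In(F)\subset bP_{2n+2}$ follows from work of Stolz \cite{Stolz} and of Burklund, Hahn and Senger \cite{BHS}.

Section 2 contains the proofs. We straighten a diffeomorphism one handle at a time, a method that goes back to Wall \cite{W2}. The obstructions are boundaries of plumbings, and we reduce them to the theorems of Senger and Zhang \cite{SZ} and of Burklund and Senger \cite{BS}. In Section 3 we extend the periods $2d$ and $4d$ of Stevens to open books that need not bound parallelizable manifolds. For those that do, we compute the homotopy sphere by which $M_k$ and $M_{k+2d}$ differ when $n$ is even.

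We write $\Gamma(X)$ for the group of pseudo-isotopy classes of diffeomorphisms of $X$ relative to $\partial X$. In our cases these are isotopy classes by Cerf's theorem. The double of $X$ is $\Db X$, the identity class of $S^m$ is $1_m$, and $\eta,\nu,\sigma$ are the Hopf maps. Other homotopy classes are named as in \cite{Toda}. We put $\Pi=\pi_nSO(n)$ and let $\tau\in\pi_{n-1}SO(n)$ be the tangent bundle of $S^n$, so that $G=\Pi/\la\tau\eta\ra$. The $(n-1)$-connected cover of $BO$ is $BO\la n\ra$.

\section{Kernel of the variation operator}

\subsection{Twists of a disk bundle}

We begin with the facts that will be quoted. Here $s\geq1$.

(A) The map $\pi_jSO(m)\to\pi_jSO$ is onto for $(j,m)=(8s,8s-1)$ and $(8s+3,8s+1)$, and for $(8s-1,8s-3)$ if $s\geq2$. For $j=m=3,7$ its image has index two. For $n\geq4$ and $n\equiv0,1,2,4\pmod8$, the group $\Pi$ is $\Z_2^3,\ \Z_2^2,\ \Z_4,\ \Z_2^2$ respectively. See \cite{Kerv,BM}.

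(B) If $4\mid n$, then $\pi_{n+1}SO(n)=\Pi\circ\eta$. The torsion of $\pi_{8s+3}SO(8s)$ lies in $\pi_{8s}SO(8s)\circ\nu$. For $m=8s+1$, the group $\pi_{m+1}SO(m)$ is finite, the torsion of $\pi_{m+2}SO(m)$ has order at most two, and $\pi_{m+3}SO(m)=0$.

To see this, use the fibration $SO(m)\to SO\to SO/SO(m)$. In the relevant range the base is a stunted projective space, and James periodicity reduces its homotopy to the stable homotopy of $\mathbb RP^\infty_+$ or $\mathbb RP^\infty$. The groups $\pi_i^s(\mathbb RP^\infty)$ for $i=1,\dots,5$ are $\Z_2,\Z_2,\Z_8,\Z_2,0$ \cite{Liu}. The second and fourth are generated by $\eta$ and $\nu$ on the bottom cell. For $n=4$ use $SO(4)\approx S^3\times SO(3)$.

(C) For $n$ as in (A) the Whitehead product $[1_n,\eta]$ is nonzero, and so is $[1_{8s+1},\nu]$ \cite{Mah,GM}. It follows that $J:\Pi\to\pi_{2n}(S^n)$ is injective for these $n$. Indeed, the stable $J$ is injective on $\pi_nSO$ \cite{Adams}, the class $[1_{n+1},1_{n+1}]$ has the same order as the tangent bundle of $S^{n+1}$, and $J(\tau\eta)=[1_n,\eta]$.

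(D) (\cite{SZ}; the cases $n=4,8$ are credited there to Crowley--Nagy and Crowley--Olbermann.) Let $N$ be a closed $(n-1)$-connected $2n$-manifold, and define $b$ as above. Its inertia group is $\Theta_{2n}\cong\Z_2$ if $n=4,8$ and $4\nmid b$. It is $\Z_8$ if $n=9$ and $b\neq0$. It is zero in all other cases.

Let $X$ be a compact simply connected $d$-manifold with nonempty boundary, $d\geq6$, and let $X^\circ$ be $X$ with an open ball removed. Let $\A(X)$ be the group of pseudo-isotopy classes of diffeomorphisms of $X^\circ$ relative to $\partial X$. Restriction to the new boundary sphere defines $\Delta:\A(X)\to\Theta_d$, and the definitions give the usual exact sequence
\begin{equation}\label{almost}
\A(X\times I)\stackrel{\Delta}{\lra}\Theta_{d+1}\stackrel{\iota}{\lra}\Gamma(X)\lra\A(X)\stackrel{\Delta}{\lra}\Theta_d .
\end{equation}
It is natural for embeddings of codimension zero.

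Now let $X=E(\xi)$ be the $D^q$-bundle over $S^m$ classified by $\xi\in\pi_{m-1}SO(q)$. It is a disk with one handle $D^m\times D^q$, whose cocore $D=0\times D^q$ is a fibre. For $h\in\A(X)$, the disks $h(D)$ and $D$ together give a class $\delta(h)\in\pi_q(X)=\pi_q(S^m)$. If $q>m$, then $\delta$ is a homomorphism, since the core sphere can be pushed into $\partial X$.

\begin{dfn}
Let $\gamma:D^q\to SO(m)$ be the identity near $\partial D^q$. The twist $T_\gamma\in\A(X)$ is given on the handle by $(x,y)\mapsto(\gamma(y)x,y)$, where $X^\circ$ is regarded as the union of the handle and a collar of $\partial X$. We put $\Delta(\xi,\gamma)=\Delta(T_\gamma)$.
\end{dfn}

Thus $T:\pi_qSO(m)\to\A(X)$ is a homomorphism.

\begin{lem}\label{twists}
Let $X=E(\xi)$ with $q>m$.
\begin{enumerate}
\item Every class $\theta=\delta(h)$ satisfies $[1_m,\theta]=\pm\theta\circ J\xi$.
\item If $q\leq2m-4$, the kernel of $\delta$ consists of the twists. If another disk bundle $X'$ over a sphere is embedded in $X$ with codimension zero, then $\A(X')\to\A(X)$ takes twists to twists.
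\item If $q\leq2m-5$, there is a homomorphism $\rho:\pi_{q+1}(S^m)\to\pi_qSO(m)$ with image $\ker T$ and kernel $\delta\A(X\times I)$.
\end{enumerate}
\end{lem}
\begin{proof}
1) The double $\Db X$ is a sphere bundle with a section, so its top cell is attached to $S^m\vee S^q$ by $[1_m,1_q]\pm1_q\circ J\xi$ \cite{JW}. Extend $h$ over the ball by coning. Map $\Db X$ to $S^m$ by the projection $p$ on one half and by $p\circ h$ on the other. This map restricts to $(1_m,\theta)$ on $S^m\vee S^q$, which gives the relation.

2) If $\delta(h)=0$, then $h(D)$ and $D$ are concordant by Haefliger's embedding theorem \cite{Haef}, and hence ambient isotopic \cite{Hud}. By the uniqueness of tubular neighbourhoods, $h$ is a twist. For the second claim, $X'^\circ$ deformation retracts to the union of $\partial X'$ and the cocore, which a twist fixes. So a twist of $X'$ is homotopic relative to $\partial X'$ to the inclusion of $X'^\circ$, and its image in $\A(X)$ has $\delta=0$.

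3) By \cite{Haef}, a class $\theta$ is realized by an embedded disk in $X\times I$ which agrees with $D\times I$ near the boundary, and this disk is unique up to isotopy. Let $\rho(\theta)$ be the obstruction to extending the standard normal framing over it. Stacking shows that $\rho$ is additive. The complement of a tubular neighbourhood of the disk is a ball, by the $h$-cobordism theorem. The disk therefore gives a pseudo-isotopy of $X^\circ$ from the identity to $T_{\rho(\theta)}$. If $\rho(\theta)=0$, it gives an element of $\A(X\times I)$ with $\delta=\theta$. The converse statements follow by restricting to $D\times I$.
\end{proof}

The first two parts of the next lemma are forms of classical properties of Milnor's pairing (cf.\ \cite{Law}).

\begin{lem}\label{plumb}~
\begin{enumerate}
\item Up to sign, $\Delta(\xi,\gamma)$ is the boundary of the plumbing of $\xi\oplus1$ over $S^m$ and $\gamma$ over $S^{q+1}$. In particular, for $q\geq m$ it depends only on $\gamma$ and the stable class $b$ of $\xi$. We then write $\Delta(b,\gamma)$.
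\item If $\xi$ reduces to $SO(a)$ and $\theta\in\pi_{q-a+1+k}(S^{q-a+1})$, then
$$\Delta(\xi\oplus k,\gamma\circ\theta)=\pm\Delta(\xi,\gamma)\circ\theta\quad\mbox{in }\pi_*(PL/O),$$
where $\theta$ is suspended as needed.
\item For $m=q=n$, the homomorphism $\Delta(b,\cdot):\Pi\to\Theta_{2n}$ is nonzero exactly when $n=4,8$ and $4\nmid b$, or $n=9$ and $b\neq0$.
\end{enumerate}
\end{lem}
\begin{proof}
1) Extend $T_\gamma$ by the identity to a diffeomorphism $\Db X\#\Sigma\to\Db X$, where $\Sigma=\pm\Delta(\xi,\gamma)$. It fixes the fibre sphere $\Db D$ and changes its framing by $\gamma$. Surgery on this sphere turns the source into $\Sigma$ and the target into the boundary of the plumbing.

2) Let $\xi'$ be the reduction. The handle of $E(\xi')$ is attached along an embedding $S^{m-1}\times D^a\subset S^{m+a-1}$. Twisting there defines a homomorphism of topological groups $\Omega^aSO(m)\to{\rm Diff}(D^{m+a-1},\partial)$. Pass to classifying spaces and compose with the smoothing theory map to $\Omega^{m+a-1}(PL/O)$. On $\pi_{j+1}$ the composite induces $\Delta(\xi'\oplus j,\cdot)$. Being a map of spaces, it commutes with composition by $\theta$.

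3) By the proof of 1), the image lies in the inertia group of $\Db X$. So (D) gives the vanishing.

Let $n=4,8$ and $4\nmid b$. By (D) there is an orientation preserving diffeomorphism $f:\Db X\#\Sigma\to\Db X$ with $\Sigma\neq0$. The fibre class $z$ generates $\ker\beta$, and $f$ preserves $\beta$ and $\lambda$, so $f_*z=z$. After an isotopy, $f$ fixes the fibre sphere and changes its framing by some $\gamma$. Surgery as in 1) gives $\Sigma=\Delta(b,\gamma)$.

Let $n=9$ and $b\neq0$, and lift $b$ to $\xi'\in\pi_8SO(7)$. By \cite{BS} there is an $8$-connected $18$-manifold whose boundary is a homotopy sphere of class $\eta\eta^*\in{\rm coker}\,J$. This manifold is not parallelizable. Choose a primitive class $y$ with $\beta=\lambda(\cdot,y)$ mod $2$, and a class $x$ with $\lambda(x,y)=1$. Then $\alpha(x)$ is $\xi'\oplus2$ or differs from it by $\tau$. Adding a summand $S^9\times S^9$, and adding its diagonal to $x$ if necessary, we get $\alpha(x)=\xi'\oplus2$. The orthogonal complement of $x,y$ is carried by a parallelizable summand. Hence $\Delta(\xi'\oplus1,\alpha(y))$ has class $\eta\eta^*$. By 2), the sphere $\Delta(b,\alpha(y)\eta)$ has class $\eta^2\eta^*=4\nu^*\neq0$.
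\end{proof}

\subsection{The quotient $Q(F)$}

Every handlebody with $n=3$ is parallelizable, so let $n\geq4$. Choose a handle decomposition of $F$ realizing the basis $e_1,\dots,e_\mu$, with cocores $D_1,\dots,D_\mu$. For $\vf\in K(F)$, the open book $M=M(\vf)$ is the union of two copies of $F\times I$, and $H_n(M)=H$. There is an exact sequence
$$
0\lra H/2\stackrel{\eta}{\lra}\pi_{n+1}(M)\lra H_{n+1}(M)=H_n(F,\partial F)\lra0 .
$$
By Wall \cite{W2,W6}, each $z\in\pi_{n+1}(M)$ is represented by an embedded sphere with a well defined normal bundle $\hat\alpha(z)\in\Pi$, and
\begin{equation}\label{wall}
\hat\alpha(z+z')=\hat\alpha(z)+\hat\alpha(z')+\hat\lambda(z,z')\,\tau\eta .
\end{equation}
Here $\hat\lambda$ is the bilinear intersection pairing with values in $\pi_{n+1}(S^n)=\Z_2$. For $y\in H$, the value $\hat\lambda(z,y\eta)$ is the intersection number $z\cdot y$ mod $2$.

The function $y\mapsto\hat\alpha(y\eta)$ is therefore additive. It can be computed in a tubular neighbourhood of $y$, so it depends only on $\beta(y)$. We put $g=\hat\alpha(e_1\eta)$, and denote by $V_b$ the $D^{n+1}$-bundle over $S^n$ with stable class $b$.

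\begin{lem}\label{g}
Let $b\neq0$. Then $Jg=\eta\circ Jb$ in $\pi_{2n}(S^n)$, and $g=\xi\eta$ whenever $b$ lifts to $\xi\in\pi_{n-1}SO(n-2)$. If $b$ is odd and $n\equiv0,1\pmod 8$, then $g$ is stably nontrivial. If $b$ is odd and $n=4$, then $g=\tau\eta$. Otherwise $g=0$.
\end{lem}
\begin{proof}
Collapse $V_b$ onto the Thom space of an embedded sphere in the class $\eta$. This gives a map
$$
S^{n+1}\cup_{Jb}e^{2n+1}\lra S^n\cup_{Jg}e^{2n+1}
$$
of degree $\pm1$ on the top cells. On the bottom cell it is the intersection class of the sphere with a fibre, which is $\eta$. This proves the first formula. The second follows from the Barratt--Hilton formula (\cite{Toda}, Proposition 3.1) and the injectivity of $J$.

Stably $g$ is $b\eta$, which settles the case of odd $b$ and $n\equiv0,1$. For $n=4$ we have $\eta_4\nu_5=[1_4,\eta]$ \cite{Toda}. For even $b$ we have $Jg=0$. For $n=8s+4$ take $\xi\in\pi_{n-1}SO(8s+1)$; then $\xi\eta=0$ by (B). For $n=8s+2$ take $\xi=\xi_0\eta^2$ with $\xi_0\in\pi_{8s-1}SO(8s)$; then $g=\xi_0\eta^3=12\,\xi_0\nu$ vanishes in $\Pi=\Z_4$.
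\end{proof}

Put $R_1=\la\tau\eta+g\ra$ and $R_i=\la\tau\eta,g\ra$ for $i>1$. Let $Z\subset\Pi$ be the kernel of $\Delta(b,\cdot)$.

\begin{prop}\label{quot}
We have $R_1\subset Z$ and $Q(F)\cong Z/R_1\oplus\bigoplus_{i>1}\Pi/R_i$.
\end{prop}
\begin{proof}
Let $z\in\pi_{n+1}(M)$ be a lift of $[D_i]$. For $y=\sum y_je_j$, formula (\ref{wall}) gives
$$\hat\alpha(z+y\eta)=\hat\alpha(z)+y_1g+y_i\tau\eta .$$
So the normal bundles of the lifts of $[D_i]$ fill out a coset $\chi_i(\vf)$ of $R_i$. We claim:

$(*)$\quad $\gamma\in\chi_i(\vf)$ if and only if $\vf$ is isotopic to a diffeomorphism that equals $T_\gamma$ on the $i$-th handle.

If $\vf$ has this form, the two copies of $D_i\times I$ in $M$ make up a sphere with normal bundle $\gamma$. Conversely, every lift of $[D_i]$ is the union of $D_i\times I$ in one half of $M$ and a homotopy from $D_i$ to $\vf(D_i)$ in the other. By \cite{Haef,Hud} the homotopy can be made an embedded concordance, and then the track of an ambient isotopy. After this isotopy $\vf$ fixes $D_i$, and it acts on a tubular neighbourhood by the clutching function of the normal bundle of the lift. This proves $(*)$, and shows that each $\chi_i$ is a homomorphism vanishing on $\iota(\Theta_{2n+1})$.

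Let $F_j$ be the union of the disk and the first $j$ handles. If $\vf\in K(F_j)$ has $\chi_j(\vf)=0$, then by $(*)$ it comes from $\Gamma(F_{j-1})$. It still has trivial variation there, because $H_n(F_{j-1})\to H_n(F_j)$ is injective, and by $(*)$ it has the same invariants $\chi_i$ for $i<j$. By induction, the common kernel of the $\chi_i$ is $\iota(\Theta_{2n+1})$.

By (\ref{almost}), a twist $T_\gamma$ of the $i$-th handle extends to a diffeomorphism of $E(\alpha(e_i))\subset F$ relative to the boundary if and only if $\Delta(\beta(e_i),\gamma)=0$. For $i>1$ this is no condition. The extension fixes all cocores, so it lies in $K(F)$. It has $\chi_i=\gamma$ and $\chi_j=0$ for $j\neq i$. Hence every element of the stated group occurs. Conversely, modulo the twists with $i>1$, any $\vf$ comes from $K(F_1)$, and then $\chi_1(\vf)\subset Z$ by $(*)$ and (\ref{almost}).
\end{proof}

Let $\bar G=\Pi/\la\tau\eta,g\ra$. By (\ref{wall}), $\hat\alpha$ induces a homomorphism $H_n(F,\partial F)\to\bar G$. We obtain
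$$\chi:K(F)\lra\Hom(H_n(F,\partial F),\bar G),$$
which does not depend on the basis. The coordinates in Theorem 2 are $u_i=\chi(\vf)[D_i]$. If $\vf$ fixes a properly embedded $n$-disk pointwise, the value of $\chi(\vf)$ on that disk is given by the action of $\vf$ on its normal bundle. For $b=0$ this is the map of Theorem I, which has the same property when $n=3$.

\subsection{Homotopy spheres that act trivially}

By (\ref{almost}), $\In(F)=\Delta\A(F\times I)$. The manifold $F\times I$ is the boundary connected sum of $V_b$ and copies of $S^n\times D^{n+1}$. The latter embed in a ball, so each of $F\times I$ and $V_b$ embeds in the other. Hence $\In(F)=\Delta\A(V_b)$, and we denote this group by $\In(b)$. An embedded sphere of degree two in $V_b$ shows that $\In(2b)\subset\In(b)$.

\begin{lem}\label{gen}
Let $b\neq0$, and let $b$ be even if $n=4$. Then $\In(b)=\Delta(b,\pi_{n+1}SO(n))$.
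\end{lem}
\begin{proof}
Let $h\in\A(V_b)$. If $\delta(h)=\eta$, then Lemma \ref{twists}(1) gives $J(\tau\eta)=Jg$, contrary to (C) and Lemma \ref{g}. So $\delta(h)=0$. For $n>4$ we conclude by Lemma \ref{twists}(2).

The case $n=4$ is outside Haefliger's range, and we use surgery theory. Since $\delta(h)=0$, the map $h$ is homotopic relative to the boundary to the identity altered on the top cell by an element of $\pi_9(S^4)$. For $T_\gamma$ this element is $J\gamma$, and $J:\pi_5SO(4)\to\pi_9(S^4)$ is onto. So we may assume that $h$ is homotopic to the identity, and must show that $\Sigma=\Delta(h)$ is standard.

Now $V_b\#\Sigma$ is trivial in the structure set of $V_b$ relative to the boundary, and $V_b/\partial V_b=S^5\cup_{b\nu}e^9$. Hence the normal invariant of $\Sigma$ lies in $\pi_6({\rm G/O})\circ b\nu$. This is zero, because $\pi_6({\rm G/O})=\Z_2$ and $b$ is even. Thus $\Sigma\in bP_{10}$.

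If $\Sigma\neq0$, some map $f:S^6\cup_{b\nu}e^{10}\to{\rm G/O}$ has nonzero surgery obstruction. The square of the total Wu class of $V_b$ is $1$, so this obstruction is the pull-back of a class in $H^{10}({\rm G/O};\Z_2)$ \cite{RS}. It vanishes on $\pi_{10}({\rm G/O})$, since $bP_{10}\neq0$. Up to the action of that group, $f$ factors through $S^6\cup_2e^7$, again because $b$ is even. So the obstruction is zero, and $\Sigma=0$.
\end{proof}

For odd $b$ and $n=4,8$ we need bordism. Let $V=F\times[-1,1]$ be a thickened page and let $r:V\to V$ reflect the interval. Glue $M(\vf)\times I$ and $M(\psi)\times I$ along $V\times1$ by $r$. This gives an $(n-1)$-connected bordism from $M(\vf)\sqcup M(\psi)$ to $M(\vf\psi)$. An oriented $(n-1)$-connected manifold has a unique $BO\la n\ra$-structure, so we get a homomorphism
$$
\omega:\Gamma(F)\lra\pi_{2n+1}MO\la n\ra,\qquad\omega(\vf)=[M(\vf)].
$$
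The same gluing shows that $\omega$ is compatible with embeddings of handlebodies. Since $M(\iota(\Sigma)\vf)\cong M(\vf)\#\Sigma$, we have $\omega\iota(\Sigma)=[\Sigma]$.

Let $4\mid n$. A {\it Wu structure} on an oriented manifold is a lift of its normal bundle to the fibre of the Wu class $v_{n+2}:BSO\to K(\Z_2,n+2)$. This class vanishes on $BSpin$, and we fix a lift there. By \cite{Brow,Brown}, a Wu structure on a compact oriented $W^{2n+2}$ gives a quadratic refinement $\phi:H_{n+1}(W;\Z_2)\to\Z_2$ of the intersection form. It is natural for embeddings of codimension zero, and it is Kervaire's form if $W$ is framed. When $\partial W$ is empty or a homotopy sphere, its Arf invariant ${\rm Arf}(W)$ is an invariant of bordism relative to the boundary.

\begin{lem}\label{surg}
Let $4\mid n$, let $b$ be odd, and let $B$ be the fibre of the map $BO\la n\ra\to K(\Z/b,n)$ given by the fundamental class. If a homotopy sphere $\Sigma$ bounds a $B$-manifold $W^{2n+2}$, then $\Sigma+{\rm Arf}(W)\Sigma_K\in\In(b)$.
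\end{lem}
\begin{proof}
Make $W\to B$ $(n+1)$-connected by surgery. Then $W$ is $(n-1)$-connected, $H_n(W)\cong\Z$ is generated by a class $x$ with $\beta(x)=b$, and $H_{n+1}(W)$ is free and spherical. Represent a basis of $H_{n+1}(W)$ by spheres with stably trivial normal bundles. When $8\mid n$ this is arranged by adding $x\eta$ where necessary. A neighbourhood of the wedge of these spheres is a parallelizable manifold with boundary ${\rm Arf}(W)\Sigma_K$. Splitting it off leaves a manifold with handles of index $0$, $n$ and $n+2$, one of each, whose boundary is $\Sigma'=\Sigma+{\rm Arf}(W)\Sigma_K$.

Viewing its middle level from the two ends, we get a diffeomorphism $\Db V_b\#\Sigma'\to\Db V_b$ that preserves $x$. After an isotopy it restricts to a bundle automorphism of one half $V_b$. Compose it with the inverse of the double of this automorphism. On the other half we obtain a diffeomorphism $V_b\#\Sigma'\to V_b$ relative to the boundary. So $\Sigma'\in\In(b)$.
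\end{proof}

\begin{proof}[Proof of Theorem 1]
By Theorem I we may assume $b\neq0$. Outside the table we have $g=0$ and $Z=\Pi$, by Lemmas \ref{g} and \ref{plumb}(3). Then Proposition \ref{quot} says that $\chi$ induces the required isomorphism. In the first two rows $Z=\Pi$, and $\tau\eta$ and $g$ are independent. In the rows with $n=4,8$ the subgroup $Z$ has index two. For $n=9$ it is a proper subgroup of $\Z_2^2$ containing $R_1\neq0$, so $Z=R_1$. The last column now follows from (A), Lemma \ref{g} and Proposition \ref{quot}. It remains to compute $\In(b)$.

1) {\it $4\mid n$, and $n\geq12$ or $b$ is even.} Here $b$ reduces to $SO(n-1)$. By Lemma \ref{gen}, (B) and Lemma \ref{plumb}(2), we have $\In(b)=\Delta(b,\Pi)\circ\eta$. This is $\la\Sigma_\eta\ra$ if $n=4,8$ and $b\equiv2\pmod4$, and zero otherwise. The class of $\Sigma_\eta$ in ${\rm coker}\,J$ is $\eta\varepsilon$ or $\eta\eta^*$, which is nonzero.

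2) {\it $n=4,8$ and $b$ is odd.} We have $\Sigma_\eta\in\In(2b)\subset\In(b)$. Consider the product of the quaternionic or octonionic projective plane with the torus, the latter with its Lie framing (cf.\ \cite{Och}). Its middle homology is $\Z_2^2$. The group $SL_2(\Z)$ preserves the spin structure and permutes the three nonzero classes transitively, so $\phi$ is $1$ on each and the Arf invariant is $1$. The map $B\to BO\la n\ra$ is a $2$-local equivalence. Hence an odd multiple of this product is bordant to a closed $B$-manifold. Removing a ball and applying Lemma \ref{surg}, we get $\Sigma_K\in\In(b)$.

Conversely, $\In(b)\subset\ker\omega\iota$. The group $\Theta_9$ has order $8$ and maps onto $\pi_9KO=\Z_2$ through $MSpin$. The group $\Theta_{17}$ has order $16$. Through the orientation $MO\la8\ra\to{\rm tmf}$ \cite{AHR} it maps onto a group of order $4$, generated by $\nu\kappa$ and $\bar\mu$ \cite{BR}. So $\In(b)$ has order at most four in both cases.

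3) {\it $n=8s+2$.} Let $m=n-1$, and let $X$ be the $D^{m+3}$-bundle over $S^m$ whose stable class generates $\pi_{m-1}SO$. An embedded sphere in the class $\eta$ has tubular neighbourhood $V_b$. By Lemma \ref{twists}(2), the twists of $V_b$ become twists of $X$. These are trivial since $\pi_{m+3}SO(m)=0$. So $\In(b)=0$ by Lemma \ref{gen}.

4) {\it $n=8s+1$, $s\geq2$.} Embed $V_b$ in $X$ in the same way, now with $m=8s$. Since $\pi_{m+4}(S^m)=0$, Lemma \ref{twists}(3) shows that $T$ is injective for $X$. The twists of $V_b$ form a finite group. By (B), they become twists $T_{\gamma\nu}$ with $\gamma\in\pi_mSO(m)$. The bundle of $X$ reduces to $SO(m-3)$, so Lemma \ref{plumb} gives $\Delta(1,\gamma\nu)=\pm\Delta(1,\gamma)\circ\nu=0$. Thus $\In(b)=0$.

5) {\it $n=9$.} By Lemmas \ref{gen} and \ref{plumb}(1), every element of $\In(b)$ bounds a manifold with the homotopy type of $S^9\vee S^{11}$. Brumfiel's retraction $\Theta_{19}\to bP_{20}$ \cite{Brum} is given by one eighth of the signature of a spin coboundary with vanishing decomposable Pontryagin numbers. It therefore vanishes on $\In(b)$. So $\In(b)$ injects into $({\rm coker}\,J)_{19}=\Z_2\{\bar\sigma\}$. We show that it is nonzero by Frank's method \cite{Frank}.

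Let $\gamma\in\pi_{10}SO(9)$ be the composite of $\nu$, the Hopf bundle in $\pi_7SO(8)$, and the inclusion into $SO(9)$. Let $W$ be the plumbing of $b$ and $\gamma$. Collapsing onto the Thom space of $\gamma$ gives
$$
W/\partial W\lra S^9\cup_{\sigma\nu}e^{20}\lra C=S^9\cup_\sigma e^{17},
$$
where the second map is the cone on $\nu$ on the top cell. The composite has degree one on $S^9$. It is null on $S^{11}$, since $\gamma$ has a section.

As $\pi_{16}BO$ is torsion free, $b$ extends to a stable bundle over $C$. This bundle pulls back to the normal bundle of $W$, and so frames $\partial W$. Since $C$ is a suspension, its Thom spectrum is $S^0\cup_{\eta\sigma}e^9\cup_\sigma e^{17}$. The manifold $W$ defines a class in $\pi_{20}$ of this spectrum relative to $S^0$, which projects to $\pm\nu$ on the top cell. Hence the framed bordism class of $\partial W$ lies in
$$\la\eta\sigma,\sigma,\nu\ra\subset\la\sigma,\eta\sigma,\nu\ra=\{\bar\sigma\},$$
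by \cite{Toda}. So $\In(b)\cong\Z_2$ is a complement to $bP_{20}$.
\end{proof}

\subsection{$K(F)$ as an extension}

We first split the extension for a single disk bundle with a section. The hardest case needs a separate lemma. Its first step adapts the Adams filtration argument of Stolz \cite{Stolz}, and its second uses Browder's approach to the Kervaire invariant \cite{Brow}.

\begin{lem}\label{large}
Let $4\mid n$ and $n\geq132$. Let $E=E(\xi)$, where $\xi\in\pi_{n-1}SO(n)$ has a nowhere zero section. If $t\in K(E)$ and $t^2=\iota(\Sigma)$, then $\Sigma\in2\Theta_{2n+1}$.
\end{lem}
\begin{proof}
All spectra are localized at $2$, and homology has coefficients in $\Z_2$.

{\it Step 1: $\Sigma\in2\Theta_{2n+1}+bP_{2n+2}$.} Let
$$\bR_1=MSO,\quad\bR_2=MSpin,\quad\dots,\quad\bR_h=MO\la n\ra$$
be the Thom spectra of the distinct connective covers of $BO$, so that $h\geq n/2-1$. Let $\bS$ be the sphere spectrum. By Stong's calculation \cite{Stong}, the map $\bR_k/\bS\to\bR_{k-1}/\bS$ is zero on homology in degrees below $2^k$. The connecting map $\bR_k/\bS\to S^1\wedge\bS$ is also zero on homology. Put $l=\lfloor\log_2(2n+3)\rfloor$. On the $(2n+2)$-skeleton, the connecting map of $\bR_h/\bS$ thus has Adams filtration at least
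$$h-l+1\geq n/2-l\geq(2n+1)/5+5 .$$
The same bound holds for every element in the kernel of $\pi_{2n+1}(\bS/2)\to\pi_{2n+1}(\bR_h/2)$. For $k\geq25$, the elements of $\pi_k(\bS/2)$ of filtration at least $k/5+5$ inject into $\pi_kL_{K(1)}(\bS/2)$ (\cite{Chang}, improving \cite{BHS}).

Frame $\Sigma$ and let $z\in\pi_{2n+1}\bS$ be its class. Its image in $\bR_h$ is $2\omega(t)$. So $z$ vanishes in $\pi_{2n+1}KO=\Z_2$, and its reduction mod $2$ lies in the kernel above. The group $\pi_{2n+1}L_{K(1)}\bS\cong\Z_2^2$ is generated by the image of $J$ and a class detected in $KO$. We can therefore choose the framing so that $z$ is $K(1)$-locally trivial. Then $z$ reduces to zero mod $2$, which proves Step 1.

After multiplying $t$ by an element of $\iota(\Theta_{2n+1})$, we may assume that $\Sigma=\partial P$ with $P$ parallelizable and $n$-connected. We will show that ${\rm Arf}(P)=0$.

{\it Step 2: if $\bT$ is the Thom spectrum of oriented Wu bordism, then $\pi_{2n+2}(\bR_h/2)\to\pi_{2n+2}(\bT/2)$ is zero.} In our range, each of the three maps $\bR_h\to\bR_{h-1}\to\bR_{h-2}\to\bR_{h-3}$ factors on cohomology through $H^*\bS$. The induced maps on the Adams $E_2$-terms of the mod $2$ reductions thus factor through that of $\bS/2$. In the stem $2n+2\equiv2\pmod8$, the latter is zero in filtrations $0$ and $1$. In filtration $2$ it contains at most a class $h_2h_j$. Since $\bT$ agrees with $MSO$ in low degrees, $h_2$ maps to zero in its $E_2$-term. So the image of our map has filtration at least three.

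On the other hand, the Eilenberg--Moore tower for the fibre of $v_{n+2}$ has layers
$$\Omega^k\bigl(MSO\wedge K(\Z_2,n+2)^{\wedge k}\bigr),\qquad k\geq0,$$
and converges to $\bT$. Only $k=0,1,2$ contribute in degree $2n+2$. Mod $2$, each layer is a wedge of Eilenberg--MacLane spectra of type $\Z_2$. Hence an element of $\pi_{2n+2}(\bT/2)$ of filtration at least three is zero.

{\it Step 3: ${\rm Arf}(P)=0$.} Let $M=M(t)$, and glue two copies of $M\times I$ along $V=E\times[-1,1]$ by $r$, as in \S2.3. Along $E\times0$, the gluing acts on tangent spaces by a half turn in the plane spanned by the two interval directions. Joining the half turn to the identity through rotations, we give the union a $BO\la n\ra$-structure that is the same on the two copies. Fill in the new boundary component $M(t^2)=\partial(E\times D^2)\#\Sigma$ with $(E\times D^2)\natural P$.

The result $C$ has boundary two copies of $M$, and so defines an element of $\pi_{2n+2}(\bR_h/2)$. By Step 2 there is an oriented Wu manifold $W$ with boundary $M$ such that $W\cup C\cup W$ bounds. Let $U$ be the complement of $P$ in this closed manifold. Then ${\rm Arf}(P)={\rm Arf}(U)$. The manifold $U$ is obtained from $N=W\cup_rW$ by attaching one $(n+2)$-handle.

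Doubling relative cycles gives an injection $D:H_{n+1}(W,V)\to H_{n+1}(N)$. Let $w=\dim H_{n+1}(W)$. Let $\epsilon=1$ if the core sphere of $V$ is null-homologous in $W$, and $\epsilon=0$ otherwise. The source and target of $D$ have dimensions $w+\epsilon$ and $2w+\epsilon$. The space $H_{n+1}(U)$ is the quotient of the target by one class and has even dimension. So it has dimension $2w$, and the image of $D$ in it has dimension at least $w$. It suffices to show that $\phi$ vanishes on this image.

For $a\in H_{n+1}(W)$ we have $\phi(Da)=2\phi(a)=0$, and $Da$ is orthogonal to the whole image of $D$. If $\epsilon=1$, one more class must be checked. The core sphere then bounds a singular manifold in $W$. Making it a generic immersion and resolving the double points, we get a connected submanifold $Y^{n+1}\subset W$ whose boundary is the core.

The interval direction of $V$ is a normal vector field $v$ along $\partial Y$. The obstruction to extending it over $Y$ is an integer $e(v)$, because $W$ is oriented. We have $e(-v)=-e(v)$ since the normal bundle has odd rank. But $v$ is homotopic to $-v$, because $\xi$ has a section. So $e(v)=0$, and $v$ extends.

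Use $v$ to thicken $Y$ to $Y\times I$, pushed into the interior of $W$. The boundary of $Y\times I$ consists of two parallel copies of $Y$, joined by a half turn in the same plane as above. With the matching sense of rotation, its tubular neighbourhood is isomorphic as a Wu manifold to that of $Y\cup Y\subset N$. Since $\partial(Y\times I)$ is null-homologous in $W$, we get $\phi(D[Y])=0$. Hence ${\rm Arf}(U)=0$.
\end{proof}

\begin{lem}\label{split}
Suppose that $b=0$ or that $n\notin{\mathcal N}\cup\{9\}$. Then $b$ is the stable class of a bundle $\xi\in\pi_{n-1}SO(n)$ with a nowhere zero section such that $K(E(\xi))\to Q(E(\xi))$ splits.
\end{lem}
\begin{proof}
1) {\it $b=0$.} Take $E(\xi)=S^n\times D^n$. For $\gamma\in G\subset\pi_nSO(n+1)$ put $A_\gamma(x,y)=(\gamma(y)x,y)$. Then $\gamma\mapsto A_\gamma$ is a splitting. From now on $b\neq0$.

2) {\it $4\mid n$.} By (A) we can choose $\xi$ with a section. Then $E(\xi)$ is a product with an interval, so $K(E(\xi))$ is abelian. The group $Q(E(\xi))$ has exponent two, and Lemma \ref{large} lifts its elements to elements of order two.

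In the two remaining cases put $m=8s+1$, where $s\geq2$. By (A) we may choose $\zeta_0\in\pi_{m-2}SO(m-4)$ that is stably a generator. Put $\zeta=\zeta_0\eta$, and let $X_j=E(\zeta)\times D^{j+4}$, a $D^{m+j}$-bundle over $S^m$.

3) {\it $n=m$.} Take $E(\xi)=X_0$. Then $Q(X_0)\cong\Z_2$ is generated by the twist by $g=\zeta\eta$. Regard $\zeta_0$ and $\zeta$ as classes in $\pi_*SO(m)$. By Lemma \ref{plumb}(2),
$$\Delta(\zeta\oplus3,\zeta)=\Delta(\zeta\oplus2,\zeta_0)\circ\eta .$$
Exchanging the two bundles in the plumbing shows that $\Delta(\zeta\oplus2,\zeta_0)$ is a value of the homomorphism in Lemma \ref{plumb}(3), for the dimension $m-1\geq16$. So it is zero, and $T_\zeta$ extends to a diffeomorphism of $E(\zeta)\times D^3$.

Let $\mathcal T$ be the simplicial group of block diffeomorphisms of $E(\zeta)$, relative to the boundary, that are twists on the handle. It maps to $\Omega^{m-4}SO(m)$, and we have found $\psi\in\pi_3\mathcal T$ with image $\zeta$. Then $\psi\circ\eta\in\pi_4\mathcal T$ is killed by two and has image $\zeta\eta$. It gives the required element of $K(X_0)$.

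4) {\it $n=m+1$.} Let $E(\xi)\subset X_2$ be a tubular neighbourhood of an embedded sphere in the class $\eta$. Its stable class is $b$. Its Euler number is zero, so it has a section. We show that $\iota:\Theta_{2n+1}\to\Gamma(X_2)$ is injective and that $K(E(\xi))$ maps into its image. This gives a retraction of $K(E(\xi))$ onto $\Theta_{2n+1}$, and hence a splitting.

Let $x$ and $z$ be the core and fibre classes of $\Db X_0$. Wall's addition formula \cite{W1} gives $\alpha(z+2x)=0$, since both $\zeta$ and the tangent bundle of $S^m$ have order two. So the framed sphere $\partial D$ bounds a framed embedded disk in $X_0$ that differs from $D$ by $2x$. This disk meets $x$ algebraically once, so its complement is a ball. We get an element of $\A(X_0)$ with $\delta=2$. Its image under $\Delta$ lies in the inertia group of $\Db X_0$, which is zero by (D). It therefore comes from some
$$\psi\in\Gamma(X_0)=\pi_4\widetilde{\rm Diff}(E(\zeta),\partial).$$
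The invariant $\delta$ is induced by a map from this block diffeomorphism group to $\Omega^{m-4}S^m$. Hence $\psi\circ\nu\in\Gamma(X_3)$ has $\delta=2\nu$.

The value $\delta=\nu$ does not occur in $\A(X_3)$, by Lemma \ref{twists}(1). Indeed $[1_m,\nu]\neq0$, whereas $J\zeta$ is stably a multiple of $\eta$ and $\nu\eta=0$. As $\pi_{m+3}SO(m)=0$, the group $\A(X_3)$ is generated by $\psi\circ\nu$. So $\Delta$ vanishes on it, and $\iota$ is injective for $X_2$.

Moreover, by Lemma \ref{twists}(3), the map $\rho$ for $X_2$ has image of order two. By (B) this image is the whole torsion of $\pi_{m+2}SO(m)$. The twists of $X_2$ thus form a torsion free group. The finite group $K(E(\xi))$ maps into it by Lemma \ref{twists}(2), and so maps trivially to $\A(X_2)$. The claim follows from (\ref{almost}).
\end{proof}

\begin{proof}[Proof of Theorem 2]
If $n=9$ and $b\neq0$, then $Q(F)=0$ and there is nothing to prove. Otherwise $\In(b)=0$, and we take $\xi$ from Lemma \ref{split}. Put $s_{ij}=\lambda(e_i,e_j)$ for $i<j$. Choose integers $s_{ii}$ with $\alpha(e_1)=\xi+s_{11}\tau$ and $\alpha(e_i)=s_{ii}\tau$ for $i>1$. For even $n$, Euler numbers give $s_{ii}=\frac12\lambda(e_i,e_i)$.

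Let $L$ be the plumbing of two copies of $S^n\times D^n$. Let $A_\gamma$ and $B_\gamma$ be the diffeomorphisms of Lemma \ref{split}, case 1, supported on the first and second copy. Both preserve the plumbing square $D^n\times D^n$. Their commutator is supported in it, and is there the diffeomorphism that defines Milnor's pairing \cite{Law}. Fixing the sign of $c$, we have
\begin{equation}\label{comm}
[A_\gamma,B_{\gamma'}]=\iota(c(\gamma,\gamma')).
\end{equation}

Let $F'$ be the boundary connected sum of $E(\xi)$ and, for each pair $i\leq j$, of $|s_{ij}|$ copies of $L$. Define a map $H\to H_n(F')$ as follows. The core of $E(\xi)$ is a summand of the image of $e_1$. Each copy of $L$ belonging to $(i,j)$ contributes its first core to the image of $e_i$, and its second core, with the sign of $s_{ij}$, to the image of $e_j$. This map preserves $\lambda$ and $\alpha$. Embed a wedge of spheres in these classes. Its regular neighbourhood is diffeomorphic to $F$ by \cite{W1}, so $F\subset F'$. Since $\iota$ is injective for both, the extension for $F$ is pulled back from that for $F'$.

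By Proposition \ref{quot}, $Q(F')$ is the sum of $Q(E(\xi))$ and two copies of $\bar G$ for each $L$. If $g\neq0$, then $A_g$ and $B_g$ map to zero in $Q(F')$ and are therefore central. So $c$ descends to $\bar G$ by (\ref{comm}). In this case $G$ is elementary abelian, and we choose a splitting $\bar G\to G$. Lift elements of $Q(F')$ by using the splitting on $E(\xi)$ and a product $B_{\gamma'}A_\gamma$ on each $L$. Diffeomorphisms supported in different summands commute. By (\ref{comm}), each $L$ therefore contributes one term to the cocycle of this lifting, namely $c$ applied to the first coordinate of the first argument and the second coordinate of the second.

It remains to find these coordinates for an element $u\in Q(F)$. Represent $u$ by a product of twists of the handles of $F$. By the Whitney trick, the first cocore of a copy of $L$ belonging to $(i,j)$ can be moved so as to meet $F$ exactly in $D_i$. Likewise the second can be moved to meet $F$ exactly in $\pm D_j$. The coordinates are thus $u_i$ and $\pm u_j$, with the sign of $s_{ij}$. The cocycle pulls back to $\sum_{i\leq j}s_{ij}c(u_i,u'_j)$.

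For even $n$ this is $\kappa$. For $n\equiv1\pmod4$ we have $c=0$ (\cite{Kran}, Corollary C). For $n\equiv3\pmod4$ we have $G\cong\Z$, so the diagonal terms are coboundaries and may be dropped.
\end{proof}

\noindent\underline{Remark}: The values of $c$ are as follows. For $n\equiv3\pmod4$, the sphere $c(1,1)$ is $\pm\Sigma_Q$ in the notation of \cite{Kran}. For even $n$, the group $G$ contains the tangent bundle $\tau'$ of $S^{n+1}$, and $c(\tau',\tau')=\Sigma_K$. The element $\tau'$ generates $G$ unless $8\mid n$, when a second generator is the element $g$ for $b=1$. For $n\geq16$, the proof above shows that $c(g,\cdot)=0$. For $n=8$, a change of basis in the plumbing gives $c(g,g)=c(g,\tau')$, and this sphere has class $\eta\eta^*$ by the proof of Lemma \ref{plumb}(3).

\section{Manifolds with open book decompositions}

We return to the branched covers $M_k=M(\vf^k)$. The first corollary extends the periods $2d$ and $4d$ of \cite{Stev}, Theorem 9, and \cite{KK}, Corollary 4. In both of these $M_1$ is assumed to bound a parallelizable manifold.

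\begin{cor}\label{per}
Let $F$ be any handlebody with $n\not\equiv3\pmod4$, and suppose that $\Var(\vf^d)=0$. Then there is a homotopy sphere $\Sigma$ such that $M_{k+2d}$ is diffeomorphic to $M_k\#\Sigma$ for all $k$. If $n$ is even and $M_1$ bounds an $(n-1)$-connected manifold, then $\vf^{4d}$ is isotopic to the identity, and $M_{k+4d}$ is diffeomorphic to $M_k$.
\end{cor}
\begin{proof}
By Theorem 1, $Q(F)$ is killed by two. So $\vf^{2d}=\iota(\Sigma)$, which gives the first claim. Under the second hypothesis $\omega(\vf)=0$, and so $\Sigma\in\ker\omega\iota$. It is enough to see that this kernel is killed by two when $n$ is even.

For $4\mid n$ it lies in $\In(1)+bP_{2n+2}$, by Lemma \ref{surg}. For $n\equiv6\pmod8$ we have $BO\la n\ra=BO\la n+2\ra$, and surgery below the middle dimension shows that the kernel is $bP_{2n+2}$. For $n\equiv2\pmod8$ and $n>10$ it is $bP_{2n+2}$ by \cite{Stolz}, Theorem B. Finally, $\Theta_{21}\cong\Z_2^3$ by \cite{Brum,Toda}.
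\end{proof}

In the original setting we can say which sphere $\Sigma$ occurs.

\begin{cor}
Let $n\geq4$ be even, let $M_1$ bound a parallelizable manifold, and suppose that $\Var(\vf^d)=0$. Then $\chi(\vf^d)=v\otimes\tau'$ in $H\otimes G$ for some $v\in H$, and
$$
\vf^{2d}=\iota\bigl(\tfrac12\lambda(v,v)\Sigma_K\bigr),\qquad M_{k+2d}\cong M_k\#\tfrac12\lambda(v,v)\Sigma_K .
$$
In particular, $\vf^{2d}$ is isotopic to the identity if and only if $4\mid\lambda(v,v)$ or $\Sigma_K$ is standard.
\end{cor}
\begin{proof}
The page is parallelizable, and $M_d$ bounds a parallelizable manifold (\cite{Stev}, Lemma 5). So $\hat\alpha$ takes stably trivial values on $M_d$, which gives the form of $\chi(\vf^d)$.

In the proof of Theorem 2, write $\vf^d\in K(F')$ as $\iota(\Sigma')$ times a product of elements $A_\gamma$ and $B_\gamma$. The open book of $A_\gamma$ on $S^n\times D^n$ is a sphere bundle over $S^{n+1}$, which bounds its disk bundle. Hence $\omega$ vanishes on these factors. It also vanishes on $\vf^d$. So $\Sigma'\in\ker\omega\iota$, and $2\Sigma'=0$ by the proof of Corollary \ref{per}. Theorem 2 now gives $\vf^{2d}=\iota(\kappa(u,u))$ with $u=v\otimes\tau'$, and $\kappa(u,u)=\frac12\lambda(v,v)\Sigma_K$.
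\end{proof}

\noindent{\tt Example:} For the singularity $z_0^2+\dots+z_n^2$ with $n$ even, we have $d=2$, and $M_2$ is the unit tangent bundle of $S^{n+1}$. So $v$ is the vanishing cycle, $\lambda(v,v)=\pm2$, and $\vf^4=\iota(\Sigma_K)$. This recovers the period eight of \cite{DK} and agrees with \cite{KRW}.

\begin{thebibliography}{99}
\parskip=0mm

\bibitem{Adams} J. F. Adams, On the groups $J(X)$ IV, Topology 5 (1966), 21--71.

\bibitem{AHR} M. Ando, M. Hopkins and C. Rezk, Multiplicative orientations of $KO$-theory and of the spectrum of topological modular forms, preprint, 2010.

\bibitem{BM} M. Barratt and M. Mahowald, The metastable homotopy of $O(n)$, Bull. Amer. Math. Soc. 70 (1964), 758--760.

\bibitem{Brow} W. Browder, The Kervaire invariant of framed manifolds and its generalization, Ann. of Math. 90 (1969), 157--186.

\bibitem{Brown} E. H. Brown, Generalizations of the Kervaire invariant, Ann. of Math. 95 (1972), 368--383.

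\bibitem{Brum} G. Brumfiel, On the homotopy groups of $BPL$ and $PL/O$, Ann. of Math. 88 (1968), 291--311; part III, Michigan Math. J. 17 (1970), 217--224.

\bibitem{BR} R. Bruner and J. Rognes, The Adams spectral sequence for topological modular forms, Amer. Math. Soc., 2021.

\bibitem{BHS} R. Burklund, J. Hahn and A. Senger, On the boundaries of highly connected, almost closed manifolds, arXiv:1910.14116.

\bibitem{BS} R. Burklund and A. Senger, On the high-dimensional geography problem, arXiv:2007.05127.

\bibitem{Chang} K. Chang, A $v_1$-banded vanishing line for the mod 2 Moore spectrum, arXiv:2009.02834.

\bibitem{DK} A. Durfee and L. Kauffman, Periodicity of branched cyclic covers, Math. Ann. 218 (1975), 157--174.

\bibitem{Frank} D. Frank, An invariant for almost-closed manifolds, Bull. Amer. Math. Soc. 74 (1968), 562--567.

\bibitem{GRW} S. Galatius and O. Randal-Williams, Abelian quotients of mapping class groups of highly connected manifolds, Math. Ann. 365 (2016), 857--879.

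\bibitem{GM} M. Golasi\'nski and J. Mukai, Gottlieb groups of spheres, Topology 47 (2008), 399--430.

\bibitem{Haef} A. Haefliger, Plongements diff\'erentiables de vari\'et\'es dans vari\'et\'es, Comment. Math. Helv. 36 (1961), 47--82.

\bibitem{Hud} J. F. P. Hudson, Concordance, isotopy, and diffeotopy, Ann. of Math. 91 (1970), 425--448.

\bibitem{JW} I. M. James and J. H. C. Whitehead, The homotopy theory of sphere bundles over spheres I, Proc. London Math. Soc. 4 (1954), 196--218.

\bibitem{KK} L. Kauffman and N. Krylov, Kernel of the variation operator and periodicity of open books, Topology Appl. 148 (2005), 183--200.

\bibitem{KRW} A. Keating and O. Randal-Williams, On the order of Dehn twists, arXiv:2104.13154.

\bibitem{Kerv} M. Kervaire, Some nonstable homotopy groups of Lie groups, Illinois J. Math. 4 (1960), 161--169.

\bibitem{Kran} M. Krannich, Mapping class groups of highly connected $(4k+2)$-manifolds, arXiv:1902.10097.

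\bibitem{Kreck} M. Kreck, Isotopy classes of diffeomorphisms of $(k-1)$-connected almost-parallelizable $2k$-manifolds, Lecture Notes in Math. 763, Springer, 1979, 643--663.

\bibitem{Law} T. Lawson, Remarks on the pairings of Bredon, Milnor, and Milnor--Munkres--Novikov, Indiana Univ. Math. J. 22 (1973), 833--843.

\bibitem{Liu} A. Liulevicius, A theorem in homological algebra and stable homotopy of projective spaces, Trans. Amer. Math. Soc. 109 (1963), 540--552.

\bibitem{Mah} M. Mahowald, Some Whitehead products in $S^n$, Topology 4 (1965), 17--26.

\bibitem{Och} S. Ochanine, Signature modulo 16, invariants de Kervaire g\'en\'eralis\'es et nombres caract\'eristiques dans la $K$-th\'eorie r\'eelle, M\'em. Soc. Math. France 5 (1981).

\bibitem{RS} C. Rourke and D. Sullivan, On the Kervaire obstruction, Ann. of Math. 94 (1971), 397--413.

\bibitem{SZ} A. Senger and A. Y. Zhang, Inertia groups of $(n-1)$-connected $2n$-manifolds, arXiv:2211.00782.

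\bibitem{Stev} J. Stevens, Periodicity of branched cyclic covers of manifolds with open book decomposition, Math. Ann. 273 (1986), 227--239.

\bibitem{Stolz} S. Stolz, Hochzusammenh\"angende Mannigfaltigkeiten und ihre R\"ander, Lecture Notes in Math. 1116, Springer, 1985.

\bibitem{Stong} R. Stong, Determination of $H^*(BO(k,\dots,\infty),\Z_2)$ and $H^*(BU(k,\dots,\infty),\Z_2)$, Trans. Amer. Math. Soc. 107 (1963), 526--544.

\bibitem{SW} Y. Su and W. Wang, The mapping class group of manifolds which are like projective planes, arXiv:2111.10155.

\bibitem{Toda} H. Toda, Composition methods in homotopy groups of spheres, Princeton Univ. Press, 1962.

\bibitem{W1} C. T. C. Wall, Classification of $(n-1)$-connected $2n$-manifolds, Ann. of Math. 75 (1962), 163--189.

\bibitem{W2} C. T. C. Wall, Classification problems in differential topology I, II, Topology 2 (1963), 253--272.

\bibitem{W6} C. T. C. Wall, Classification problems in differential topology VI, Topology 6 (1967), 273--296.

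\end{thebibliography}
\end{document}
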